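# A short elementary proof of the Bourgain–Kontorovich theorem on thin hypotenuses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Kontorovich proved that the hypotenuses in a thin orbit of Pythagorean triples have exponent of distribution $7/24-\varepsilon$ when the critical exponent $\delta$ is very close to $1$. We give a short proof using only elementary counting and finite-dimensional linear algebra. It yields every exponent below $3\delta-5/2$, a bound that tends to $1/2$ as $\delta\to1$.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm on $\mathbb R^2$ and $\|\cdot\|$ for the operator norm. The critical exponent of a subgroup $\Gamma\le \mathrm{SL}_2(\mathbb Z)$ is
$$\delta=\limsup_{R\to\infty}\frac{\log|\Gamma_R|}{2\log R},\qquad \Gamma_R=\{g\in\Gamma:\|g\|\le R\}.$$
Let $f(c,d)=c^2+d^2$. For a primitive row vector $v\in\mathbb Z^2$, the set of *hypotenuses* of the orbit $v\Gamma$ is
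$$\mathcal S=\{f(vg):g\in\Gamma\}.$$
Bourgain and Kontorovich [BK] work in this setting, with $v=(0,1)$. Section 6 recalls the translation from Pythagorean triples.

Let $a_N(n)\ge0$ be supported on $\mathcal S\cap[1,N]$, with total mass $\mathcal X$. For a multiplicative function $\beta$ and squarefree $q$, define $r(q)$ by
$$\sum_{n\equiv0\ (q)}a_N(n)=\beta(q)\mathcal X+r(q).\tag{1}$$
The sequence has *exponent of distribution* $\alpha$ if
$$\prod_{w\le p<z}(1-\beta(p))^{-1}\ll\frac{\log z}{\log w}\qquad(2\le w<z)\tag{2}$$
and, for some $\rho>0$ and all large $N$,
$$\sum_{q<N^\alpha}|r(q)|<\mathcal X^{1-\rho}.\tag{3}$$
Throughout, $p$ is prime and $q$ is squarefree.

### Previous results

Suppose that $\Gamma$ is finitely generated and has no parabolic elements, and that $\delta>\delta_0(\varepsilon)$ for a suitable $\delta_0(\varepsilon)<1$. The following exponents are known, for suitable sequences $a_N$.

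| Source | Exponent | Prime factors obtained |
|---|---|---|
| Kontorovich [K], Kontorovich–Oh [KO] | $1/12-\varepsilon$ | 13 |
| Hong–Kontorovich [HK] | $1/6-\varepsilon$ | 7 |
| Bourgain–Kontorovich [BK] | $7/24-\varepsilon$ | 4, for $\delta>1-10^{-17}$ |
| Ehrman [E] | $5/16-\varepsilon$ | 4, for $\delta>0.984$ |

The exponent $7/24-\varepsilon$ is the main theorem of [BK]. The only other proof I know is Ehrman's, which refines the same method. Both use infinite-volume spectral theory, Gamburd's spectral gap [G] and strong approximation. They continue with the dispersion method, Poisson summation and estimates for incomplete exponential sums. The proof in [BK] also uses an effective Nullstellensatz.

### What is new

We prove a stronger theorem without any of these tools.

**Theorem.** *Let $\Gamma$ be any subgroup of $\mathrm{SL}_2(\mathbb Z)$, and let $\alpha,\rho>0$ satisfy*
$$\alpha+3\rho<3\delta-\tfrac52 .$$
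*There is an integer $B\ge 1$ with the following property. Let $v$ be primitive with $(f(v),B)=1$, for example $v=(0,1)$. Then for all large $N$ there is a sequence $a_N\ge0$ supported on $\mathcal S\cap[1,N]$, of mass $\mathcal X=N^\delta$, that satisfies (1)–(3) with*
$$\beta(p)=\begin{cases}2/(p+1)&\text{if }p\equiv1\ (\mathrm{mod}\ 4)\text{ and }p\nmid B,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

Thus the main theorem of [BK] holds with $\delta_0=67/72$, independently of $\varepsilon$. To have both $\alpha=7/24-\varepsilon$ and $\rho=\varepsilon$ with the same small $\varepsilon$, take $\delta_0=67/72+2\varepsilon/3$. Moreover, $\delta>1-\varepsilon/3$ gives the exponent $1/2-\varepsilon$.

**Corollary.** *If $\delta\ge0.954$ and $v=(0,1)$, then $\mathcal S$ contains infinitely many integers with at most three prime factors, counted with multiplicity.*

The proof of the Theorem occupies Sections 2–5. It uses the following textbook facts.

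* An integer $n\ge1$ has $O_\varepsilon(n^\varepsilon)$ divisors, and $O_\varepsilon(n^\varepsilon)$ representations as a sum of two squares.
* For a 2-transitive action of a finite group, the functions of mean zero form an irreducible representation. Tensor products of irreducibles are irreducible for the product group. An irreducible of dimension $m$ occurs $m$ times in the regular representation.
* Mertens' theorem holds for the primes $p\equiv1 \pmod 4$. It shows that (4) implies (2).

### Method and credit

As in [BK], we are free to choose the weights. We take them from a symmetric random walk on $\Gamma$. The condition $q\mid f(vg)$ says that the walk carries $[v]$ to a zero of $f$ on the projective line modulo $q$. We cut the walk into three parts. Each end saves almost $q^{1/2}$, because few matrices stabilize the starting point or the target. The middle supplies a further saving from a spectral gap, which follows from a third count of the same kind.

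The use of the projective line comes from [HK]. The count in Lemma 2(c) and the multiplicity argument in Lemma 3 are those of Sarnak and Xue [SX], which Gamburd [G] adapted to thin groups. Combining return estimates with a spectral gap is familiar from work on optimal lifting and cutoff (see [GK]). Grimmelt and Merikoski [GM] use a similar Cauchy–Schwarz reduction to two diagonal kernels for congruence groups. The test function $1/|w|$ in Lemma 1 is the one underlying Harish-Chandra's $\Xi$-function.

### Conventions

The hypothesis of the Theorem allows us to fix $\kappa$ and $\eta>0$ with
$$2-2\delta+\eta<\kappa<\tfrac13-\tfrac23\alpha-2\rho.\tag{5}$$
Implied constants may depend on $\Gamma$, $v$ and the fixed parameters, but never on $q$ or $N$.

## 2. The random walk

A matrix $g\in \mathrm{SL}_2(\mathbb R)$ has singular values $\|g\|$ and $1/\|g\|$. In particular, $\Gamma_R$ is closed under inversion. Let $\mu$ be the uniform probability measure on $\Gamma_R$, and let $\mu_k$ be its $k$-fold convolution. Then $\mu_k$ is supported on matrices of norm at most $R^k$.

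**Lemma 1.** *One can choose $R\ge2$ so that, for all $k\ge0$ and all $g$,*
$$\mu_k(g)\le \frac{R^{k(\kappa-1-\eta)}}{\|g\|}.$$

*Proof.* Let $w\in\mathbb R^2$ be a unit vector and let $t\ge1/R$. We claim that
$$\#\{g\in\Gamma_R:|wg|\le t\}\le48Rt.$$
The columns of such a $g$ are primitive vectors in the symmetric convex set $\{u:|u|\le R,\ |w\cdot u|\le t\}$, which has area at most $4Rt$. This set contains at most $8Rt$ primitive vectors. Indeed, if there are more than two, then consecutive ones in angular order form, with the origin, non-overlapping triangles of area at least $1/2$. A longest column $u$ of $g$, together with its position, determines the other column modulo $\mathbb Zu$. This leaves at most three choices for that column, and the claim follows.

Since $1/R\le|wg|\le R$, dyadic summation gives
$$\sum_{g\in\Gamma_R}\frac1{|wg|}\le CR\log R$$
with $C$ absolute. By (5) we have $2-\kappa+\eta<2\delta$, so we can choose $R\ge 2$ with $|\Gamma_R|\ge CR^{2-\kappa+\eta}\log R$. By homogeneity, the inequality
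$$\sum_g\frac{\mu_k(g)}{|wg|}\le\frac{R^{k(\kappa-1-\eta)}}{|w|}\qquad\text{for all }w\ne0$$
then holds for $k=1$. By induction it holds for every $k$. Given $g$, take a unit vector $w$ with $|wg|=1/\|g\|$ and keep only the term $g$. ∎

Fix this $R$ from now on.

## 3. Three return probabilities

Let $P_q=\prod_{p\mid q}\mathbb P^1(\mathbb F_p)$, on which $\mathrm{SL}_2(\mathbb Z)$ acts from the right. A primitive vector $u$ defines a point $[u]\in P_q$. We have $q\mid f(u)$ exactly when $[u]$ lies in
$$Z_q=\{[(1,\nu)]:\nu^2\equiv-1\ (\mathrm{mod}\ q)\}.$$
Note that $|Z_q|\le\tau(q)$, where $\tau$ is the divisor function.

**Lemma 2.** *Let $q>1$, and define $H\le\mathrm{SL}_2(\mathbb Z)$ and $D$ in one of the following ways:*

* (a) *$H$ is the stabilizer of $[v]\in P_q$, and $D=q$;*
* (b) *$H$ is the stabilizer of a point of $Z_q$, and $D=q$;*
* (c) *$H$ is the kernel of reduction modulo $q$, and $D=q^3$.*

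*If $j$ is the largest integer with $R^{2j}\le D$, then*
$$\mu_{2j}(H)\ll D^{\kappa-1-\eta/2}.$$
*The constant depends on $v$ only in case* (a).

*Proof.* It suffices to show that
$$\#\{g\in H:\|g\|\le Y\}\ll_\varepsilon YD^{\varepsilon}\qquad(1\le Y\le D).\tag{6}$$
Dyadic summation then gives $\sum_{g\in H,\,\|g\|\le D}\|g\|^{-1}\ll D^{\eta/2}$, and Lemma 1 finishes the proof because $R^{2j}\asymp D$.

Write $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Only $O(Y)$ matrices in $\mathrm{SL}_2(\mathbb Z)$ of norm $O(Y)$ have a zero entry, so we may ignore such matrices.

(a) Conjugation by a fixed element of $\mathrm{SL}_2(\mathbb Z)$ moves $v$ to $(0,1)$ and changes norms by a bounded factor. We therefore count matrices with entries $O(Y)$ and $q\mid c$. Since $Y\le q$, there are $O(1)$ choices of $c$ and $O(Y)$ choices of $b$. Then $ad=1+bc\ne0$ leaves $O(D^\varepsilon)$ choices of $(a,d)$.

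(b) If $g$ fixes $[(1,\nu)]$, then $b+\nu d\equiv\nu(a+\nu c)$, that is, $b+c\equiv\nu(a-d)\pmod q$. Hence $q$ divides
$$n=(a-d)^2+(b+c)^2,\qquad\text{while}\qquad n+4=(a+d)^2+(b-c)^2 .$$
There are $O(1+Y^2/q)=O(Y)$ choices of $n$. For each, the two representations as sums of two squares can be chosen in $O(D^\varepsilon)$ ways, and they determine $g$.

(c) Here $a\equiv1\pmod q$, and
$$a+d-2=bc-(a-1)(d-1)\equiv0\pmod{q^2}.$$
Since $Y\le q^3$, there are $O\big((1+Y/q)(1+Y/q^2)\big)=O(Y)$ choices of $(a,d)$. Then $bc=ad-1\ne0$ leaves $O(D^\varepsilon)$ choices of $(b,c)$. ∎

## 4. The spectral gap

For a finite set $P$ on which $\mathrm{SL}_2(\mathbb Z)$ acts, define an operator on $\ell^2(P)$, with counting measure, by
$$(M\phi)(x)=\sum_g\mu(g)\,\phi(xg).$$
It is self-adjoint because $\mu$ is symmetric. If $e_x$ denotes the indicator function of $x$, then
$$\langle M^ke_y,e_x\rangle=\mu_k\{g:xg=y\},\qquad \|M^je_x\|_2^2=\mu_{2j}\{g:xg=x\}.\tag{7}$$

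The group $\mathrm{SL}_2(\mathbb F_p)$ is 2-transitive on $\mathbb P^1(\mathbb F_p)$. Hence $\ell^2(P_p)=\mathbb C\oplus V_p$, where $V_p$ is irreducible of dimension $p$. Taking tensor products gives an invariant orthogonal decomposition
$$\ell^2(P_q)=\bigoplus_{m\mid q}V_m,\qquad V_m=\bigotimes_{p\mid m}V_p .$$
Each $V_m$ is an irreducible representation of $G_m=\prod_{p\mid m}\mathrm{SL}_2(\mathbb F_p)$ of dimension $m$.

**Lemma 3.** *There is an $m_0\ge2$, independent of $v$, such that $M$ has norm at most $R^{\kappa-1/3}$ on $V_m$ for every squarefree $m>m_0$.*

*Proof.* Take $H$ and $j$ as in Lemma 2(c), with $q=m$. For large $m$ we have $j\ge1$ and $\mu_{2j}(H)\le m^{3\kappa-3}$.

An eigenvalue $\theta$ of $M$ on $V_m$ occurs at least $m$ times on $\ell^2(G_m)$. All eigenvalues are real, and $|G_m|\le m^3$, so
$$m\,\theta^{2j}\le\operatorname{tr}\big(M^{2j}\mid\ell^2(G_m)\big)=|G_m|\,\mu_{2j}(H)\le m^{3\kappa}.$$
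Since $\kappa<1/3$ and $R^{2j}\le m^3$, this gives $\theta^{2j}\le(m^3)^{\kappa-1/3}\le R^{2j(\kappa-1/3)}$. ∎

## 5. Proof of the Theorem

**The sequence.** Put $B=\prod_{p\le m_0}p$ and $x=[v]\in P_B$. Let $k$ be the largest even integer with $f(v)R^{2k}\le N$, and put $T=R^k\asymp N^{1/2}$. The values of $M^{k/2}e_x$ sum to $1$, so (7) and Cauchy–Schwarz give
$$\sigma:=\mu_k\{g:xg=x\}=\|M^{k/2}e_x\|_2^2\ge\frac1{|P_B|}\gg1 .$$
With $\mathcal X=N^\delta$, define
$$a_N(n)=\frac{\mathcal X}{\sigma}\,\mu_k\{g:\ xg=x,\ f(vg)=n\}.\tag{8}$$
This sequence is nonnegative, is supported on $\mathcal S\cap[1,N]$, and has mass $\mathcal X$.

If $xg=x$, then $vg$ is a unit multiple of $v$ modulo $B$, so $f(vg)$ is coprime to $B$. Hence $r(q)=0$ when $(q,B)>1$. Also $r(1)=0$.

Now let $1<q\le T$ be coprime to $B$, and put $y=[v]\in P_q$. We work on $P_{Bq}=P_B\times P_q$. By (7),
$$\sum_{n\equiv0\ (q)}a_N(n)=\frac{\mathcal X}\sigma\sum_{z\in Z_q}\langle M^ke_{(x,z)},e_{(x,y)}\rangle.\tag{9}$$
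Let $E$ be the orthogonal projection that averages over the second coordinate. It commutes with $M$. Split $M^k=M^kE+M^k(1-E)$ in (9).

**The main term.** We have $\langle M^kEe_{(x,z)},e_{(x,y)}\rangle=\sigma/|P_q|$. So $M^kE$ contributes exactly
$$\mathcal X\,|Z_q|/|P_q|=\beta(q)\mathcal X .$$

**The remainder.** The image of $1-E$ is the sum of the $V_m$ with $m\mid Bq$ and $m\nmid B$. Each such $m$ has a prime factor exceeding $m_0$. By Lemma 3, $M$ has norm at most $R^{\kappa-1/3}$ on this image.

Let $j$ be the largest integer with $R^{2j}\le q$. Then $R^{k-2j}\ge T/q\ge1$. A matrix that fixes $(x,y)$ fixes $y$, and likewise for $z$. So (7) and Lemma 2(a), (b) give
$$\|M^je_{(x,y)}\|_2^2\ll q^{\kappa-1},\qquad\|M^je_{(x,z)}\|_2^2\ll q^{\kappa-1}.$$
By Cauchy–Schwarz,
$$\begin{aligned}
\big|\langle M^k(1-E)e_{(x,z)},e_{(x,y)}\rangle\big|
&=\big|\langle M^{k-2j}(1-E)M^je_{(x,z)},\,M^je_{(x,y)}\rangle\big|\\
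&\ll(T/q)^{\kappa-1/3}\,q^{\kappa-1}.
\end{aligned}$$
Summing over $z\in Z_q$, we obtain, for every squarefree $q\le T$,
$$|r(q)|\ll\mathcal X\,T^{\kappa-1/3}\,\frac{\tau(q)}{q^{2/3}}.\tag{10}$$

Since $\alpha<1/2$, we have $N^\alpha\le T$ for large $N$. Therefore
$$\sum_{q<N^\alpha}|r(q)|\ll\mathcal X\,N^{\kappa/2-1/6+\alpha/3}\log N .$$
By (5), the exponent of $N$ is strictly less than $-\rho$. As $\mathcal X\le N$, this proves (3). Condition (2) follows from (4) and Mertens' theorem. ∎

The saving is a power of $N$ relative to the mass, so the normalization $\mathcal X=N^\delta$ is inessential. It is chosen to match [BK].

## 6. Pythagorean triples

The theorem of [BK] is first stated for a group $\Lambda\le\mathrm{SO}^\circ_F(\mathbb Z)$, where $F=x^2+y^2-z^2$. Here is the standard translation.

The map $\Phi(c,d)=(d^2-c^2,\,2cd,\,c^2+d^2)$ satisfies $\Phi(ug)=\Phi(u)\iota(g)$, where $\iota:\mathrm{SL}_2(\mathbb R)\to\mathrm{SO}_F^\circ(\mathbb R)$ is the spin double cover. The groups $\iota(\mathrm{SL}_2(\mathbb Z))$ and $\mathrm{SO}_F^\circ(\mathbb Z)$ are commensurable. Hence $\Gamma=\iota^{-1}(\Lambda)\cap\mathrm{SL}_2(\mathbb Z)$ has the same critical exponent as $\Lambda$. Every $f(vg)$ with $g\in\Gamma$ is the hypotenuse of a triple in $\Phi(v)\Lambda$. For the base triple $(1,0,1)=\Phi(0,1)$ used in [BK], the Theorem therefore applies directly.

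For an arbitrary base triple with $z>0$, one must assume, as in [HK] and [E], that for every $m$ some hypotenuse in the orbit is coprime to $m$. If this fails for some $m$, then (1), (3) and inclusion–exclusion give $\prod_{p\mid m}(1-\beta(p))=0$, contradicting (2).

Under this assumption, take the integers $B$ that the Theorem gives for $\Lambda$ and for its conjugate under $x\leftrightarrow y$. Choose a triple in the orbit whose hypotenuse is coprime to both. It is primitive, because the gcd of its coordinates divides every hypotenuse in the orbit. After interchanging $x$ and $y$ if necessary, it equals $\Phi(v)$ with $v$ primitive, and the Theorem applies again.

## 7. Proof of the Corollary

We use Richert's weighted linear sieve ([R]; see also [FI, Chapter 25]) in the following form. It plays no part in the proof of the Theorem.

> Suppose that nonnegative sequences $a_N$ supported on $[1,N]$, with mass $\mathcal X$ a fixed positive power of $N$, satisfy (1) and (3) with the density (4). Suppose that $\alpha>1/\Lambda_s$, where $s\ge2$ is an integer and
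> $$\Lambda_s=s+1-\frac{\log\big(4/(1+3^{-s})\big)}{\log3}.$$
> Then the integers with at most $s$ distinct prime factors, none smaller than $N^{\alpha/4}$, have total weight $\gg\mathcal X/\log N$.

We have $1/\Lambda_3=\log3/\log21=0.3608\ldots$. For $\delta\ge0.954$ we may take $\alpha=0.361$ and $\rho=10^{-4}$ in the Theorem, and then (5) gives $\kappa<0.1$. It remains to discard the integers that are not squarefree.

A matrix $g$ with $f((0,1)g)=n$ has one of $O(n^\varepsilon)$ bottom rows $u$. Its top row is $u_0+lu$ with $l\in\mathbb Z$, where $u_0$ is a shortest possible top row. Thus $\|g\|\gg(1+|l|)\sqrt n$. Summing Lemma 1 over $u$ and over $|l|\ll T$ gives
$$a_N(n)\ll\mathcal X\,T^{\kappa-1}n^{-1/2},\tag{11}$$
since $T^{-\eta}$ absorbs $n^\varepsilon\log T$.

The multiples of $p^2$ therefore have weight $\ll\mathcal XN^{\kappa/2}p^{-2}$. The sum of this over $p\ge N^{\alpha/4}$ is
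$$\ll\mathcal XN^{\kappa/2-\alpha/4}\le\mathcal XN^{-0.04}.$$
So the squarefree elements of $\mathcal S$ with at most three prime factors have weight $\gg\mathcal X/\log N$. By (11), their number is $\gg T^{1-\kappa}/\log N$, which tends to infinity. ∎
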